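\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Spectral data characterization for the matrix Sturm-Liouville operator with arbitrary edge lengths and potentials in the whole Sobolev scale}
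\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We consider a system of matrix Sturm-Liouville equations on intervals of arbitrary, possibly incommensurable, lengths, coupled by general self-adjoint separated boundary conditions. For every $s\ge0$, we characterize the spectral data that correspond to potentials of class $W_2^{s-1}$. The case of one interval and $s=0$ is a theorem of Bondarenko. Our result applies to every compact metric graph, and for graphs the usual completeness condition turns out to be superfluous. For one interval, the conditions are given as explicit asymptotic formulas for all $s$.

\section{Introduction}

This paper deals with the inverse spectral problem for the expression $-Y''+Q(x)Y$, where the components of the vector function $Y$ may be defined on intervals of different lengths. Our aim is to determine exactly which sequences occur as spectral data.

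For scalar operators, results of this kind go back to Gelfand and Levitan \cite{GL}; see also \cite{FY}. For matrix operators with Dirichlet or Robin conditions, they were obtained by Chelkak and Korotyaev \cite{CK}, Mykytyuk and Trush \cite{MT}, and Bondarenko \cite{B11}. The most general result known to us is \cite[Theorem~2.6]{B21}. It concerns potentials of class $W_2^{-1}(0,\pi)$ and general self-adjoint separated conditions, and describes the spectral data by three properties: a rank condition, asymptotic formulas, and the completeness of a sequence of vector functions.

We study the following more general problem. Let $P_1,\dots,P_p$ be nonzero, mutually orthogonal projections in $\mathbb C^m$ with sum $I$, and let $l_1,\dots,l_p$ be arbitrary positive numbers. Put
$$
\HH=\bigoplus_{a=1}^p\HH_a,\qquad \HH_a=L_2((0,l_a);\Ran P_a).
$$
For $Y=(Y_a)$, we write $Y(0)=\sum_aY_a(0)$ and $Y(l+y)=\sum_aY_a(l_a+y)$. Let $\sigma=(\sigma_a)$, where $\sigma_a=\sigma_a^\dagger=P_a\sigma_aP_a$ is square integrable on $(0,l_a)$, and let $Y^{[1]}=Y'-\sigma Y$. The problem $L=L(\sigma,T_1,T_2,H_1,H_2)$ is
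\begin{gather}\label{eqv}
-(Y_a^{[1]})'-\sigma_aY_a^{[1]}-\sigma_a^2Y_a=\la Y_a,\quad x\in(0,l_a),\quad a=1,\dots,p,\\ \label{bc}
\begin{aligned}
V_1(Y)&:=T_1(Y^{[1]}(0)-H_1Y(0))-T_1^\perp Y(0)=0,\\
V_2(Y)&:=T_2(Y^{[1]}(l)-H_2Y(l))-T_2^\perp Y(l)=0.
\end{aligned}
\end{gather}
Here $T_j$ are orthogonal projections, $T_j^\perp=I-T_j$, and $H_j=H_j^\dagger=T_jH_jT_j$. Every self-adjoint condition at either end has this form \cite{Kuch}. The potential is the distribution $Q=\sigma'$. The problem of \cite{B21} corresponds to $p=1$, $l_1=\pi$, $H_1=0$.

For $p=m$, problem \eqref{eqv}--\eqref{bc} includes Sturm-Liouville operators on compact graphs. Uniqueness theorems and algorithms are available for graphs with arbitrary lengths (see, e.g., \cite{Bel,Yur,AK}), but much less is known about characterization. The matrix form of \cite{B21} requires rationally dependent lengths. For the star with equal edges, the characterization in \cite{Bstar} contains both the completeness condition and the requirement that the solution of the main equation be diagonal. The task of finding the relations between the data that keep the operator on the graph was raised in \cite{Bipse}. Pivovarchik \cite{Piv} and, for Krein strings, Eckhardt \cite{Eck} treated stars by using in addition the spectra of the separate edges. The recent papers \cite{B25,CB,Kuz} are devoted to stability. As for smoothness, the Sobolev scale was studied in the scalar case by Hryniv and Mykytyuk \cite{HM4} and by Savchuk and Shkalikov \cite{SS}. The matrix characterizations listed above concern the classes $W_2^{-1}$ and $L_2$.

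We improve \cite[Theorem~2.6]{B21} in three directions.
\begin{enumerate}
\item The lengths are arbitrary (Theorems~\ref{thm:main} and~\ref{thm:gen}). For $p>1$, one new condition appears. It expresses the finite speed of wave propagation and is checked on the data, without solving the inverse problem.
\item The potential may belong to any class $W_2^{s-1}$, $s\ge0$. This is new already for the operator of \cite{B21}, for which we give explicit asymptotic conditions (Theorem~\ref{thm:equal}).
\item The completeness condition is removed under a simple assumption on $T_2$ (Theorem~\ref{thm:compl}). This assumption can be met for every compact graph (Corollary~\ref{cor:graph}).
\end{enumerate}
We do not treat potentials that couple components defined on different intervals, and we use the full weight matrices rather than minimal data.

Instead of the spectral mappings of \cite{B21}, we use the Gelfand-Levitan equation; for singular potentials, this approach is due to Hryniv and Mykytyuk \cite{HM1}. Grouping of close eigenvalues and the completeness condition come from \cite{CK,MT,B11,B21}. Finite propagation speed is a basic tool of the boundary control method \cite{Bel,AK}, and its expression through the decay of the Weyl function follows Simon \cite{Sim}. The main new difficulty is that the unperturbed spectrum is neither periodic nor separated. We handle it by comparing moments of groups of eigenvalues.

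The paper is organized as follows. Section~2 states the results. Section~3 contains the asymptotic estimates, and Section~4 is devoted to the main equation. Theorems~\ref{thm:main} and~\ref{thm:compl} are proved in Section~5, Theorem~\ref{thm:equal} in Section~6, and Theorem~\ref{thm:gen} in Section~7.

\section{Preliminaries and main results}

We use the following {\bf notations}.
\begin{enumerate}
\item $\la=\rho^2$, \ $U_j=T_j-T_j^\perp$, \ $\Lambda=\sum_al_aP_a$, \ $\Theta(\rho)=T_1+i\rho T_1^\perp$.
\item Scalar products are antilinear in the first argument. A $\mathbb C^m$-valued function $Y$ on the line is identified with the element $(P_aY|_{(0,l_a)})_a$ of $\HH$.
\item $C$ stands for various constants and $\{\eps_k\}$ for various non-negative sequences from $l_2$.
\item $W_2^s$ is the Sobolev space on an interval, without boundary conditions. For $j<s<j+1$, it is the interpolation space between $W_2^j$ and $W_2^{j+1}$.
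\end{enumerate}

Let $\vv(x,\la)$ and $\psi(x,\la)$ be the matrix solutions of \eqref{eqv} with
$$
\vv(0)=T_1,\quad \vv^{[1]}(0)=T_1^\perp+H_1,\qquad \psi(0)=-T_1^\perp,\quad\psi^{[1]}(0)=T_1.
$$
The problem $L$ is regular and self-adjoint. Let $\la_1\le\la_2\le\dots$ be its eigenvalues, $\rho_n=\sqrt{\la_n}$, and let $Y_n=\vv(\cdot,\la_n)v_n$ be an orthonormal basis of eigenfunctions. We call $\{\la_n,v_n\}_{n\ge1}$ the \emph{spectral data} and put $\al_n=v_nv_n^\dagger$.

The \emph{Weyl matrix} $M(\la)$ is defined by the condition $V_2(\Phi)=0$, where $\Phi=\psi+\vv M$. Green's formula gives $(Y_n,\Phi)=v_n^\dagger/(\la-\la_n)$ and $M(\la)-M(\mu)=(\mu-\la)(\Phi(\cdot,\bar\mu),\Phi(\cdot,\la))$. Hence
\begin{equation}\label{Mdiff}
M(\la)-M(\mu)=\sum_n\al_n\Bigl(\frac1{\la-\la_n}-\frac1{\mu-\la_n}\Bigr).
\end{equation}
Thus the weight matrices of \cite{B21}, which are the residues of $M$, are the sums of $\al_n$ over equal eigenvalues. All the conditions below depend only on these sums. Put
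$$
E(\rho)=\rho\,\Theta(\rho)^{-1}M(\rho^2)\Theta(-\rho)^{-1},\qquad \chi_n=\Theta(\rho_n)^{-1}v_n,\quad B_n=\chi_n\chi_n^\dagger\quad(\la_n>0).
$$
The residue of $E$ at a positive pole is one half of the sum of the corresponding matrices $B_n$.

We need two known facts.

\begin{prop}[{\cite[Theorem~4.1]{Bdir}}]\label{prop:trans}
Let $\mathcal C$ and $\mathcal S$ solve the $a$-th equation \eqref{eqv} in $\Ran P_a$, with $\mathcal C(0)=\mathcal S^{[1]}(0)=I$ and $\mathcal C^{[1]}(0)=\mathcal S(0)=0$. Then
\begin{align*}
\mathcal C&=\cos\rho x+\int_0^xK_1(x,t)\cos\rho t\,dt,&
\mathcal C^{[1]}&=-\rho\sin\rho x+\rho\int_0^xK_3(x,t)\sin\rho t\,dt+K_0(x),\\
\rho\mathcal S&=\sin\rho x+\int_0^xK_2(x,t)\sin\rho t\,dt,&
\mathcal S^{[1]}&=\cos\rho x+\int_0^xK_4(x,t)\cos\rho t\,dt,
\end{align*}
where $K_0$ is continuous and the norms $\|K_j(x,\cdot)\|_{L_2(0,x)}$, $j\ge1$, are bounded for $x\in(0,l_a]$.
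\end{prop}

\begin{prop}[{\cite[Chapter~VI, \S2]{Lev}}]\label{prop:Lev}
Let $f\not\equiv0$ be a finite linear combination of exponentials $e^{i\omega\rho}$ with real $\omega$, and fix a horizontal strip. Then the number of zeros of $f$ in a part of the strip of unit width is uniformly bounded. For every $\de>0$, $|f|$ is bounded away from zero at the points of the strip at distance at least $\de$ from the zeros.
\end{prop}

Objects related to the \emph{model problem} $\tilde L=L(0,T_1,T_2,0,0)$ are marked by a tilde. We have $\tilde\la_n\ge0$ and $\tilde\vv=\cos\rho x\,T_1+\rho^{-1}\sin\rho x\,T_1^\perp$. For $\rho\ne0$, the model solutions with $V_2(Y)=0$ are $(e^{i\rho x}+e^{-i\rho x}R)c$, $c\in\mathbb C^m$, with $R$ as below. This gives
\begin{equation}\label{tE}
\tilde E(\rho)=-i(I+U_1R)(I-U_1R)^{-1},\qquad R=e^{i\rho\Lambda}U_2e^{i\rho\Lambda}.
\end{equation}
The positive numbers $\tilde\rho_n$ are the positive zeros of $\det(I-U_1R)$. By Proposition~\ref{prop:Lev}, we can fix $\de\in(0,1)$ and points $c_k\in[k-\frac14,k+\frac14]$, $k\ge1$, at distance at least $\de$ from all $\tilde\rho_n$. We require the same for the model problem with $T_1=I$. Put
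$$
I_0=\{n:\tilde\rho_n<c_1\},\qquad I_k=\{n:c_k<\tilde\rho_n<c_{k+1}\},\qquad d=\max_k|I_k|<\iy.
$$

For an arbitrary sequence $\{\la_n,v_n\}_{n\ge1}$, $v_n\in\mathbb C^m$, consider the following conditions. In asymptotic statements, finitely many terms are disregarded.

\smallskip
(i) The numbers $\la_n$ are real and non-decreasing, and the vectors $v_n$ belonging to equal $\la_n$ are linearly independent.

(ii) $\{\rho_n-\tilde\rho_n\}\in l_2$, and $\{\|\mu_{kj}\|\}_k\in l_2$ for $j=0,\dots,d-1$, where
$$
\mu_{kj}=\sum_{n\in I_k}\bigl((\rho_n-k)^jB_n-(\tilde\rho_n-k)^j\tilde B_n\bigr).
$$

(iii) The functions $X_n=\tilde\vv(\cdot,\la_n)v_n$ are complete in $\HH$.
\smallskip

Under (ii), we define
\begin{gather}\label{defh}
h(t)=\sum_{k\ge0}\sum_{n\in I_k}(\omega_n(t)-\tilde\omega_n(t)),\qquad F(x,t)=h(x-t)+h(x+t)U_1,\\ \nonumber
\omega_n(t)=\frac12\Bigl(\cos\rho_nt\;T_1\al_nT_1+\frac{\sin\rho_nt}{\rho_n}(T_1^\perp\al_nT_1-T_1\al_nT_1^\perp)+\frac{\cos\rho_nt}{\rho_n^2}\,T_1^\perp\al_nT_1^\perp\Bigr).
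\end{gather}
If $\rho_n=0$, the last two fractions are replaced by $t$ and $-t^2/2$. The series converges in $L_2$ on bounded intervals (Lemma~\ref{lem:h}). The two remaining conditions are:

\smallskip
(iv) For $a\ne b$, $P_aF(x,t)P_b=0$ a.e.\ on $(0,l_a)\times(0,l_b)$.

(v) $P_ahP_a\in W_2^s(0,2l_a)$ for every $a$.
\smallskip

\begin{thm}\label{thm:main}
Let $s\ge0$, let $T_2$ be arbitrary, and let $T_1$ commute with all $P_a$. A sequence $\{\la_n,v_n\}$ is the spectral data of a problem $L(\sigma,T_1,T_2,0,H_2)$ with $\sigma_a\in W_2^s(0,l_a)$, $a=1,\dots,p$, if and only if (i)--(v) hold.
\end{thm}

For $p=1$, the assumption on $T_1$ and condition (iv) are void. For $s=0$, condition (v) follows from (ii). In this case, Theorem~\ref{thm:main} is \cite[Theorem~2.6]{B21}; the two forms of the asymptotics are compared in Section~6.

Now let $T_1$ and $H_1$ be arbitrary. Given data satisfying (i), (ii) and a matrix $\Xi=\Xi^\dagger=T_1^\perp\Xi T_1^\perp$, put
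\begin{gather}\label{defM}
M_\Xi=\tilde M+\Xi+\sum_{k\ge0}\sum_{n\in I_k}(m_n-\tilde m_n),\qquad m_n(\la)=\frac{\al_n}{\la-\la_n}+\frac{T_1^\perp\al_nT_1^\perp}{\la_n},\\ \label{defN}
N_\Xi=(T_1M_\Xi-T_1^\perp)\bigl(T_1+(T_1^\perp+H_1)M_\Xi\bigr)^{-1}.
\end{gather}
The second term of $m_n$ is omitted if $\la_n=0$. By Lemma~\ref{lem:N} below, the poles and residues of $N_\Xi$ define a sequence $\{\la_n^N,v_n^N\}$ satisfying (i) and (ii) with $T_1=I$. We call it the \emph{Neumann data}.

\begin{thm}\label{thm:gen}
Let $s\ge0$, and let $T_1$, $T_2$, $H_1$ be arbitrary. A sequence $\{\la_n,v_n\}$ is the spectral data of a problem $L(\sigma,T_1,T_2,H_1,H_2)$ with $\sigma_a\in W_2^s(0,l_a)$, $a=1,\dots,p$, if and only if (i) and (ii) hold and, for some $\Xi$, the Neumann data satisfy (iii) and (v) with $T_1=I$, and
\begin{equation}\label{decay}
P_aN_\Xi(-\tau^2)P_b=O(e^{-(l_a+l_b)\tau}),\qquad\tau\to+\iy,\quad a\ne b.
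\end{equation}
\end{thm}

\begin{thm}\label{thm:compl}
If $\|P_aU_2P_a\|<1$ for all $a$, then (iii) can be omitted in Theorems~\ref{thm:main} and~\ref{thm:gen}. If $\|P_aU_2P_a\|=1$ for some $a$, $m\ge2$, and $T_1=I$, then it cannot be omitted in Theorem~\ref{thm:main}.
\end{thm}

Let us apply these results to graphs. Take $p=m$ and the coordinate projections $P_j$. Suppose that the right ends of the edges are joined into vertices $w$, each of degree at least two, with $\de$-type conditions. This means $T_2=\bigoplus_wT_w$ and $H_2=\bigoplus_w\kappa_wT_w$, where $\kappa_w\in\mathbb R$ and $T_w$ projects onto the constant vectors. The left ends carry fixed conditions $T_1$, $H_1$. Every compact metric graph with self-adjoint vertex conditions takes this form when its edges are divided at their midpoints.

\begin{cor}\label{cor:graph}
A sequence $\{\la_n,v_n\}$ is the spectral data of such a graph problem, with some real $\sigma_j\in L_2(0,l_j)$ and $\kappa_w$, if and only if (i) and (ii) hold and, for some $\Xi$, the following is true for all $j\ne k$. The entry $(N_\Xi)_{jk}(-\tau^2)$ is $O(e^{-(l_j+l_k)\tau})$ if the edges $j$ and $k$ have a common right end, and is identically zero otherwise.
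\end{cor}

For the star with Dirichlet conditions at the pendant vertices ($T_1=0$), Theorems~\ref{thm:main} and~\ref{thm:compl} give a simpler answer. Besides (i) and (ii), one needs only that each off-diagonal entry $h_{jk}$ of
$$
h(t)=\frac12\sum_{q\ge0}\sum_{n\in I_q}\Bigl(\frac{\cos\rho_nt}{\la_n}\al_n-\frac{\cos\tilde\rho_nt}{\tilde\la_n}\tilde\al_n\Bigr)
$$
be constant on $(0,l_j+l_k)$.

Finally, let $p=1$, $l_1=\pi$. Write the spectral decomposition $U_1U_2=\sum_re^{-2\pi ir}A_r$, $r\in[0,1)$. By \eqref{tE}, the nonzero numbers $\pm\tilde\rho_n$ are the nonzero numbers $k+r$, $k\in\mathbb Z$, each repeated $\rank A_r$ times. For large $|k|$ and $\nu=0,1$, put
\begin{equation}\label{defbeta}
\beta_{kr}^{(\nu)}=\frac\pi2\sum(\rho-k-r)^\nu\,\Theta(\rho)^{-1}\al_n\Theta(-\rho)^{-1},
\end{equation}
where the sum is over all $\rho=\pm\rho_n$ such that $\pm\tilde\rho_n=k+r$. Let $\mathfrak l^s$ be the class of sequences $\{z_k\}_{|k|\ge k_0}$ for which $\sum z_ke^{ikt}\in W_2^s(0,2\pi)$. If $s-\frac12\notin\mathbb Z$, then a function from $W_2^s(0,2\pi)$ is the sum of a polynomial and a periodic function of this class. So in this case $\{z_k\}\in\mathfrak l^s$ means
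$$
z_k=\sum_{1\le j<s+1/2}\frac{C_j}{k^j}+\frac{\varkappa_k}{|k|^s},\qquad k\to\pm\iy,\quad\{\|\varkappa_k\|\}\in l_2,
$$
with constant matrices $C_j$.

\begin{thm}\label{thm:equal}
Let $p=1$, $l_1=\pi$, $s\ge0$, and let $T_1$, $T_2$ be arbitrary. A sequence $\{\la_n,v_n\}$ is the spectral data of a problem $L(\sigma,T_1,T_2,0,H_2)$ with $\sigma\in W_2^s(0,\pi)$ if and only if (i) and (iii) hold, $\{\rho_n-\tilde\rho_n\}\in l_2$, and
$$
\{\beta_{kr}^{(0)}-A_r\}_k\in\mathfrak l^s,\qquad\{\beta_{kr}^{(1)}\}_k\in\mathfrak l^s\qquad\text{for every }r.
$$
\end{thm}

Thus two moments of each cluster suffice for all $s$, however the eigenvalues split inside the clusters.

\section{Estimates}

In this section, $T_1$ and $H_1$ are arbitrary. We use the following sets:
\begin{itemize}
\item $D_k$ is the disk $|\rho-k|\le2$;
\item $\Omega_k\subset D_k$ is the union of the disks $|\rho-\tilde\rho_n|\le\de/2$, $n\in I_k$;
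\item $\ga_k\subset D_k$ is the boundary of the rectangle with vertices $c_k\pm i$, $c_{k+1}\pm i$;
\item $G_\de$ is the set of all sufficiently large $\rho$ at distance at least $\de$ from the numbers $\pm\tilde\rho_n$ of both model problems, the one with the given $T_1$ and the one with $T_1=I$.
\end{itemize}
The function $\tilde E$ is bounded in $G_\de$. This follows from \eqref{tE}, Proposition~\ref{prop:Lev}, and the symmetry $E(-\rho)=-U_1E(\rho)U_1$. Integrating over $\ga_k$, we see that the matrices $\tilde B_n$ are bounded.

\begin{lem}\label{lem:LA}
Let $A$ and $\tilde A$ be linear maps from $\mathbb C^q$ to a Hilbert space, let $\tilde A$ be isometric, and let $\|AA^*-\tilde A\tilde A^*\|\le\eps\le\frac12$. Then there is a unitary matrix $V$ such that $\|A-\tilde AV\|\le C\eps$ and $\tilde A^*AV^*>0$.
\end{lem}

\begin{proof}
For $G=\tilde A^*A$, we have $\|GG^*-I\|\le\eps$ and $\|AG^*-\tilde A\|\le\eps$. Write $G=(GG^*)^{1/2}V$. Then $(G^*)^{-1}=V+O(\eps)$, so $A=\tilde A(G^*)^{-1}+O(\eps)=\tilde AV+O(\eps)$.
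\end{proof}

\begin{lem}\label{lem:mom}
For a sequence satisfying (i), condition (ii) holds if and only if, for all large $k$,
\begin{gather}\label{count}
\{n:c_k<\rho_n<c_{k+1}\}=I_k,\\ \label{mom}
\Bigl\|\sum_{n\in I_k}\bigl(g(\rho_n)B_n-g(\tilde\rho_n)\tilde B_n\bigr)\Bigr\|\le\eps_k\max_{D_k}|g|\quad\text{for all $g$ analytic on }D_k.
\end{gather}
In this case, \eqref{mom} also holds with $\Omega_k$ in place of $D_k$, and $\HH$ has an orthonormal basis $\{Z_n\}$ such that $\sum\|X_n-Z_n\|^2<\iy$.
\end{lem}

\begin{proof}
Assume (ii). Then \eqref{count} is clear, and the matrices $B_n\ge0$ are bounded because $\mu_{k0}\to0$. Let $g$ be analytic on $\Omega_k$ with $|g|\le1$, and let $q$ be its Hermite interpolation polynomial at the nodes $\tilde\rho_n$, $n\in I_k$. Then $\deg q<d$. Hermite's integral formula over $\partial\Omega_k$ bounds the coefficients of $q$ in powers of $\rho-k$ by a constant depending only on $d$ and $\de$. Hence the sum in \eqref{mom} is $O(\eps_k)$ for $q$. The function $g-q$ is bounded on $\Omega_k$ and vanishes at the nodes, so its value at $\rho_n$ is $O(|\rho_n-\tilde\rho_n|)$. This proves \eqref{mom} with $\Omega_k$, and therefore with $D_k$.

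Conversely, assume \eqref{count} and \eqref{mom}. The bounds for $\mu_{kj}$ are immediate. Let $\XX_k\colon\mathbb C^{|I_k|}\to\HH$ have the columns $X_n$, $n\in I_k$, and let $\mathcal D_k=\diag(\rho_n-k)_{n\in I_k}$. The map $\tilde\XX_k$ is isometric. Since
\begin{equation}\label{Xexp}
X_n(x)=\tfrac12(e^{i\rho_nx}+e^{-i\rho_nx}U_1)\chi_n,
\end{equation}
we can apply \eqref{mom} to the integral kernels and obtain
\begin{equation}\label{XX}
\XX_k\mathcal D_k^j\XX_k^*-\tilde\XX_k\tilde{\mathcal D}_k^j\tilde\XX_k^*=O(\eps_k),\qquad j=0,1.
\end{equation}
For $j=0$, Lemma~\ref{lem:LA} gives $\XX_k=\tilde\XX_kV_k+O(\eps_k)$. The columns of $\tilde\XX_kV_k$, completed by finitely many $\tilde X_n$, form the required basis. For $j=1$, we get $V_k\mathcal D_kV_k^*=\tilde{\mathcal D}_k+O(\eps_k)$. Weyl's inequality for the eigenvalues of Hermitian matrices now yields $\rho_n-\tilde\rho_n=O(\eps_k)$, $n\in I_k$.
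\end{proof}

\begin{lem}\label{lem:nec}
The spectral data of every problem $L$ satisfy (i) and (ii). Moreover, $E-\tilde E=O(\eps_k)$ on $\ga_k$.
\end{lem}

\begin{proof}
Condition (i) is obvious. We have $E=-W^{-1}Z$, where
$$
W=(\rho^{-1}T_2+T_2^\perp)V_2(\vv)\Theta(\rho),\qquad Z=(\rho^{-1}T_2+T_2^\perp)V_2(\psi)\rho\,\Theta(-\rho)^{-1}.
$$
The entries of $\tilde W$ and $\tilde Z$ are exponential polynomials. By Proposition~\ref{prop:Lev}, the matrices $\tilde W^{-1}$ are uniformly bounded on the contours $\ga_k$ for large $k$. Expanding $e^{i(\rho-k)t}$ in powers of $t$ and using Bessel's inequality, we get
$$
\sum_k\max_{\rho\in D_k}\Bigl|\int_{-b}^bf(t)e^{i\rho t}dt\Bigr|^2\le C\|f\|_{L_2}^2
$$
for each fixed $b$. So Proposition~\ref{prop:trans} shows that $W-\tilde W$, $Z-\tilde Z$, and $\|(\vv-\tilde\vv)\Theta(\rho)\|_\HH$ are $O(\eps_k)$ on $D_k$. Thus, for large $k$, $W$ is invertible on $\ga_k$ and $E-\tilde E=O(\eps_k)$ there. Integration of $g(E-\tilde E)$ over $\ga_k$ gives \eqref{mom}, with the terms $g(\rho_n)B_n$ summed over $I_k'=\{n:c_k<\rho_n<c_{k+1}\}$.

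It remains to prove that $I_k'=I_k$. Let $\mathcal Y_k$ and $\XX_k$ have the columns $Y_n$ and $X_n$, $n\in I_k'$. Taking $g=1$, we get $\sum_{I_k'}\|\chi_n\|^2\le C$, so $\mathcal Y_k-\XX_k=O(\eps_k)$. As in \eqref{XX}, the orthogonal projections $\mathcal Y_k\mathcal Y_k^*$ and $\tilde\XX_k\tilde\XX_k^*$ then differ by $O(\eps_k)$. Hence $|I_k'|=|I_k|$ for $k\ge k_0$, and $\mathcal Y_k=\tilde\XX_kV_k+O(\eps_k)$ by Lemma~\ref{lem:LA}.

The isometries $(\mathcal Y_k)_{k\ge k_0}$ and $(\tilde\XX_kV_k)_{k\ge k_0}$ from $l_2$ to $\HH$ differ by a Hilbert-Schmidt operator. So they have the same Fredholm index, and their ranges have the same codimension. This means that $L$ and $\tilde L$ have equally many eigenvalues below $c_{k_0}^2$. Therefore \eqref{count} holds, and Lemma~\ref{lem:mom} applies.
\end{proof}

Fix $0<\epsilon<\min l_a$. Let $\HH^\epsilon$ be the space $\HH$ with each $l_a$ replaced by $l_a+\epsilon$. Denote by $\mathbf F$ the integral operator with the blocks $P_aF(x,t)P_b$, acting in $\HH$ or in $\HH^\epsilon$.

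\begin{lem}\label{lem:h}
Under (i) and (ii), the series \eqref{defh} converges in $L_2(\mathbb R;e^{-2\tau|t|}dt)$ for large $\tau$, and $h(-t)=h(t)^\dagger=U_1h(t)U_1$. The operator $\mathbf F$ is compact, and for $f\in\HH^\epsilon$
\begin{equation}\label{Pars}
\sum_n|(X_n,f)|^2=\|f\|^2+2\,\mathrm{Re}\int_0^\epsilon f(l-y)^\dagger U_2f(l+y)\,dy+(f,\mathbf Ff).
\end{equation}
\end{lem}

\begin{proof}
Every $\omega_n$ has the stated symmetries. For $\la_n>0$, we have
\begin{equation}\label{omexp}
\omega_n(t)=\tfrac14(e^{i\rho_nt}B_n+e^{-i\rho_nt}U_1B_nU_1).
\end{equation}
Further,
$$
\sum_{n\in I_k}(e^{i\rho_nt}B_n-e^{i\tilde\rho_nt}\tilde B_n)=\sum_{j\ge0}\frac{(it)^j}{j!}\mu_{kj}e^{ikt},
$$
and $\|\mu_{kj}\|\le2^j\eps_k$ by \eqref{mom}. The convergence follows from Parseval's equality for the Fourier series in $k$. In particular, $\mathbf F$ is a Hilbert-Schmidt operator.

The product formulas for sines and cosines give $X_n(x)X_n(t)^\dagger=\omega_n(x-t)+\omega_n(x+t)U_1$. Hence
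$$
\sum_n|(X_n,f)|^2=\sum_n|(\tilde X_n,f)|^2+(f,\mathbf Ff).
$$
The condition $V_2(\tilde X_n)=0$ implies $\tilde X_n(l+y)=U_2\tilde X_n(l-y)$. So $(\tilde X_n,f)=(\tilde X_n,\hat f)_\HH$, where $\hat f(l-y)=f(l-y)+U_2f(l+y)$ for $0<y<\epsilon$, and $\hat f=f$ elsewhere. Since $\{\tilde X_n\}$ is an orthonormal basis of $\HH$, we arrive at \eqref{Pars}.
\end{proof}

\section{Main equation}

In this section, we work on a single interval $(0,l)$. Let $T$ be an orthogonal projection in a finite-dimensional space, $U=T-T^\perp$, and $\tilde\vv=\cos\rho x\,T+\rho^{-1}\sin\rho x\,T^\perp$. Let $h\in L_2(-2l,2l)$ satisfy $h(-t)=h(t)^\dagger=Uh(t)U$, and put $F(x,t)=h(x-t)+h(x+t)U$. We assume that $I+\mathbf F$ is positive definite in $L_2(0,l)$. The main equation is
\begin{equation}\label{GLeq}
K(x,t)+F(x,t)+\int_0^xK(x,y)F(y,t)\,dy=0,\qquad0<t<x\le l.
\end{equation}
Denote by $\mathbf K$ the Volterra operator with the kernel $K$.

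\begin{lem}\label{lem:GL}
Equation \eqref{GLeq} has a unique solution with $K(x,\cdot)\in L_2(0,x)$, and the norms of $K(x,\cdot)$ are bounded in $x$. We have $(I+\mathbf K)(I+\mathbf F)(I+\mathbf K)^*=I$. The function
\begin{equation}\label{defsi}
\sigma(x)=-2h(2x)U-2\int_0^xK(x,y)F(y,x)\,dy
\end{equation}
is Hermitian and square integrable. The function $\vv=(I+\mathbf K)\tilde\vv$ solves \eqref{eqv} with this $\sigma$, and $\vv(0)=T$, $\vv^{[1]}(0)=T^\perp$.
\end{lem}

\begin{proof}
The compressions $I+\mathbf F_x$ of $I+\mathbf F$ to $L_2(0,x)$ are uniformly positive definite. This gives the first assertion. The integral in \eqref{defsi} equals $-F(x,\cdot)(I+\mathbf F_x)^{-1}F(\cdot,x)$. It is bounded and Hermitian, and $hU$ is Hermitian too. By \eqref{GLeq}, the kernel of $(I+\mathbf K)(I+\mathbf F)-I$ vanishes for $t<x$. The same is then true for the self-adjoint Hilbert-Schmidt operator $(I+\mathbf K)(I+\mathbf F)(I+\mathbf K)^*-I$, which is therefore zero.

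Suppose first that $h$ is smooth. Then $K$ is smooth, as is seen after the substitution $t=xu$. The identities $F(-x,t)=UF(x,t)$ and $F(x,-t)=F(x,t)U$ together with \eqref{GLeq} imply
\begin{equation}\label{zero}
T^\perp F(0,t)=TF_x(0,t)=0,\qquad K(x,0)T^\perp=K_t(x,0)T=0.
\end{equation}
Put $Q(x)=2\frac d{dx}K(x,x)$ and apply $\partial_x^2-\partial_t^2-Q(x)$ to \eqref{GLeq}. We use $F_{xx}=F_{tt}$ and integrate by parts twice; the terms at $y=0$ vanish by \eqref{zero}. The result is the homogeneous version of \eqref{GLeq} for $K_{xx}-K_{tt}-QK$. So this function is zero. The same integration by parts gives $-\vv''+Q\vv=\la\vv$.

By \eqref{GLeq}, $\sigma(x)=2K(x,x)+2h(0)$, so $\sigma'=Q$. Finally, $\vv(0)=T$, $\vv'(0)=T^\perp-2h(0)T$, and $\sigma(0)T=-2h(0)T$. Hence $\vv^{[1]}(0)=T^\perp$.

In the general case, extend $h$ by zero and mollify it with even real kernels. This preserves the symmetries and, for close approximations, the positivity. The corresponding functions $K(x,\cdot)$ converge in $L_2$ uniformly in $x$. So the functions $\sigma$ converge in $L_2$, and the functions $\vv$ converge uniformly. The coefficients of the first-order system for $(\vv,\vv^{[1]})$ involve only $\sigma$ and $\sigma^2$, and so converge in $L_1$. Thus we can pass to the limit in the Cauchy problem.
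\end{proof}

\begin{lem}\label{lem:smooth}
For every $s\ge0$, $\sigma\in W_2^s(0,l)$ if and only if $h\in W_2^s(0,2l)$.
\end{lem}

\begin{proof}
We keep $K$ and $\sigma$ fixed and define linear operators on functions $u\in L_2(0,2l)$:
$$
\mathcal Vu(x)=\int_0^xK(x,y)\bigl(u(x+y)+Uu(x-y)\bigr)dy,\qquad\mathcal Bu(x)=u(2x)+\mathcal Vu(x).
$$
Then \eqref{defsi} reads
\begin{equation}\label{sB}
\sigma=-2\mathcal B(hU).
\end{equation}
We have $\|\mathcal Vu(x)\|\le C\|u\|_{L_2(0,2x)}$. So $\mathcal V$ is a Hilbert-Schmidt operator, and $\mathcal B$ is injective by Gronwall's inequality.

For $u\in W_2^1$, put $z=\mathcal Bu+Uu(0)$. We claim that $z\in W_2^1$, $\|z\|_{W_2^1}\le C\|u\|_{W_2^1}$, and
\begin{equation}\label{comm}
(\mathcal Vu)'=2\mathcal Vu'+\sigma z-\int_0^x\sigma z'\,dy.
\end{equation}
Let first $u=e^{i\rho t}c$. Then $z=e^{i\rho x}\eta$, where $\eta=2\vv(x,\la)(T+i\rho T^\perp)c$. We have $z'-2i\rho z-\sigma z=e^{i\rho x}(\eta^{[1]}-i\rho\eta)$. By \eqref{eqv}, the derivative of the right-hand side is $-\sigma z'$, and its value at zero is $-2i\rho Uc$. Since $2i\rho z-2i\rho Uc=2\mathcal Bu'$, we get
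$$
z'=2\mathcal Bu'+\sigma z-\int_0^x\sigma z'\,dy,
$$
which is \eqref{comm}. By linearity, this holds for all exponential sums. As $\max\|z\|\le C\|u\|_{W_2^1}$, Gronwall's inequality gives the bound for $z$. Exponential sums are dense in $W_2^1$, so the claim follows.

The right-hand side of \eqref{comm} depends compactly on $u\in W_2^1$ in the $L_2$-norm, because the embedding $W_2^1\subset C$ is compact. Hence $\mathcal V$ is compact in $W_2^1$.

Now let $\sigma\in W_2^j$, $1\le r\le j$, and suppose that $\mathcal V$ is compact in $W_2^r$. The last two terms in \eqref{comm} equal $\sigma(0)z(0)+\int_0^x\sigma'z\,dy$. As an operator applied to $u$, this expression is bounded in $W_2^r$, and hence compact from $W_2^{r+1}$ to $W_2^r$. So \eqref{comm} shows that $\mathcal V$ is compact in $W_2^{r+1}$.

Thus, if $\sigma\in W_2^j$ for an integer $j\ge0$, then the injective operator $\mathcal B$ is an isomorphism $W_2^r(0,2l)\to W_2^r(0,l)$ for $r=j$ and $r=j+1$. By interpolation, the same is true for all $r\in[j,j+1]$. If $\sigma\in W_2^s$, we take $j=\lfloor s\rfloor$ and obtain $h\in W_2^s$ from \eqref{sB}. If $h\in W_2^s$, then $\sigma\in W_2^j$ implies $\sigma\in W_2^{\min(s,j+1)}$, and induction on $j$ finishes the proof.
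\end{proof}

\section{Proof of necessity and sufficiency}

In this section, $T_1$ commutes with all $P_a$, and $H_1=0$. Under (i) and (ii), let $\XX\colon l_2\to\HH$ be the operator with the columns $X_n$. By Lemma~\ref{lem:mom}, it is the sum of a unitary and a compact operator, so it is Fredholm of index zero. By \eqref{Pars}, $\XX\XX^*=I+\mathbf F$ in $\HH$. Condition (iv) means that this operator is block diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1.} Let $\{\la_n,v_n\}$ be the spectral data of a problem $L$. Lemma~\ref{lem:nec} gives (i) and (ii). By Proposition~\ref{prop:trans}, $\vv=(I+\mathbf K_L)\tilde\vv$, where $\mathbf K_L$ is the block diagonal Volterra operator with the kernels $K_1T_1+K_2T_1^\perp$. The operator $(I+\mathbf K_L)\XX$ has the columns $Y_n$, so it is unitary. Hence $\XX$ is invertible, and $\XX\XX^*=(I+\mathbf K_L)^{-1}(I+\mathbf K_L^*)^{-1}$ is block diagonal. This proves (iii) and (iv).

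{\bf Step 2.} Conversely, assume (i)--(iv). Since $\XX$ has index zero, (iii) implies that it is invertible. So $I+\mathbf F$ is positive definite and block diagonal. Apply Lemma~\ref{lem:GL} to each function $P_ahP_a$ on $(-2l_a,2l_a)$. We obtain $\sigma=(\sigma_a)$ and a block diagonal operator $\mathbf K$ such that $(I+\mathbf K)\XX$ is unitary. In other words, the functions $Y_n=\vv(\cdot,\la_n)v_n$ form an orthonormal basis of $\HH$. They satisfy \eqref{eqv} and $V_1(Y_n)=0$. By Green's formula,
$$
Y_n(l)^\dagger Y_j^{[1]}(l)-Y_n^{[1]}(l)^\dagger Y_j(l)=(\la_n-\la_j)(Y_n,Y_j)=0\quad\text{for all }n,j.
$$
So the vectors $(Y_n(l),Y_n^{[1]}(l))$ span an isotropic subspace of $\mathbb C^{2m}$. It is contained in a maximal isotropic subspace, which is given by a condition of the form $V_2(Y)=0$ with some $T_2'$ and $H_2$ \cite{Kuch}. Therefore $\{\la_n,v_n\}$ are the spectral data of $L(\sigma,T_1,T_2',0,H_2)$.

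{\bf Step 3.} We show that $T_2'=T_2$. By Lemma~\ref{lem:nec}, the data also satisfy (ii) with respect to the model problem built from $T_2'$. So \eqref{Pars} also holds with $U_2'=2T_2'-I$ and another compact operator. Subtracting the two identities, we find that the form
$$
\mathrm{Re}\int_0^\epsilon f(l-y)^\dagger(U_2-U_2')f(l+y)\,dy
$$
is compact on $\HH^\epsilon$. This is possible only if $U_2'=U_2$.

{\bf Step 4.} It remains to treat (v). Let $L$ be any problem with the given data, and let $\sigma_L$ be its coefficient. By Steps 1 and 2, the operator $(I+\mathbf K_L)(I+\mathbf K)^{-1}$ is unitary. It differs from $I$ by a Volterra operator, so its spectrum is $\{1\}$ and it equals $I$. Hence $\sigma_L$ and $\sigma$ have the same solution $\vv$. Equation \eqref{eqv} gives $(\sigma_L-\sigma)'\vv=0$ in the sense of distributions. By Proposition~\ref{prop:trans}, each block of $\vv(x,-\tau^2)$ is invertible near any given point $x>0$ when $\tau$ is large. So $\sigma_L-\sigma$ is constant on each interval. By Lemma~\ref{lem:smooth}, $\sigma_L$ belongs to $W_2^s$ on all the intervals if and only if (v) holds.
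\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
We consider Theorem~\ref{thm:main}; the assertion for Theorem~\ref{thm:gen} is deduced in Section~7. Let $\|P_aU_2P_a\|<1$ for all $a$. Suppose that (i), (ii), (iv) hold and (iii) fails. The block diagonal operator $\XX\XX^*$ has a nontrivial kernel, so some nonzero $f$ from a single $\HH_a$ is orthogonal to all $X_n$.

Extend $f$ to the line by $f(-x)=U_1f(x)$, and by zero for $|x|>l_a$. Let $\theta$ be a smooth real even function supported in $(-\epsilon,\epsilon)$. The convolution $\theta*f$ defines an element of the $a$-th block of $\HH^\epsilon$. We have $X_n(-x)=U_1X_n(x)$, and $\theta*X_n$ is a scalar multiple of $X_n$. Therefore $(X_n,\theta*f)=0$ for all $n$.

The map $\theta\mapsto\theta*f$ is injective, since the Fourier transforms are entire. So the left-hand side of \eqref{Pars} vanishes on an infinite-dimensional subspace of the $a$-th block. For $g$ in this subspace, \eqref{Pars} yields
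$$
(g,\mathbf Fg)\le-(1-\|P_aU_2P_a\|)\|g\|^2.
$$
This contradicts the compactness of $\mathbf F$.

Now let $T_1=I$, $m\ge2$, and $\|P_aU_2P_a\|=1$. Then $U_2e=\pm e$ for some unit vector $e\in\Ran P_a$, and $\tilde L$ splits into two problems, one along $e$ and one on $e^\perp$. Choose the model eigenfunctions accordingly. Remove one pair $(\tilde\la_n,\tilde v_n)$ with $\tilde v_n$ parallel to $e$. Insert a pair $(\la,v)$, where $\la$ is a new real number and $v\ne0$ is orthogonal to $e$ and lies in a single $\Ran P_b$. After renumbering, (i), (ii), (iv), (v) hold. But $\tilde X_n$ is orthogonal to all the new functions, so (iii) fails.
\end{proof}

\section{The case of one interval}

To prove Theorem~\ref{thm:equal}, we translate (v) into a condition on the sequences \eqref{defbeta}. This rests on the following lemma.

\begin{lem}\label{lem:seq}
Let $\Psi(t,z)$ be a vector-valued entire function of $(t,z)\in\mathbb C\times\mathbb C^q$. Suppose that $\Psi(t,0)=0$ and that $\mathcal L(t)=\partial_z\Psi(t,0)$ is injective for $t\in[0,2\pi]$. Let $\{z_k\}_{k\in\mathbb Z}\in l_2$ and $s\ge0$. Then $y(t)=\sum_k\Psi(t,z_k)e^{ikt}$ belongs to $W_2^s(0,2\pi)$ if and only if $z(t)=\sum_kz_ke^{ikt}$ does.
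\end{lem}

\begin{proof}
Write $\|\cdot\|_j$ for the norm in $W_2^j(0,2\pi)$. Let $*$ be the periodic convolution, normalized so that Fourier coefficients multiply. For $f\in W_2^1$,
$$
(f*g)'=f'*g+\frac{f(0)-f(2\pi)}{2\pi}\,g.
$$
Induction on $j\ge1$ gives $\|f*g\|_j\le C_j\|f\|_j\|g\|_{j-1}$. One more application of the identity gives $\|f*g\|_{j+1}\le C_j\|f\|_j\|g\|_j$.

Expanding $\Psi$ in powers of $z$, we get
$$
y=\mathcal Lz+\mathcal N,\qquad\mathcal N=\sum_{|\nu|\ge2}\Psi_\nu(t)\,z^{*\nu}(t),
$$
where $z^{*\nu}$ is the convolution monomial with the multi-index $\nu$. Since $\Psi$ is entire, the coefficients $\Psi_\nu$ decay faster than any geometric progression in each $C^j$-norm. The matrix $\mathcal L$ has a smooth left inverse $\mathcal L^+$ on $[0,2\pi]$.

Let $s\le1$. Replacing finitely many $z_k$ by zero changes $y$ and $z$ by smooth functions, so we may assume that $\|z\|_0$ is small. Freeze all factors but one in each monomial. Then $\mathcal N=\mathcal N_zz$, where the linear operator $\mathcal N_z$ has norm $O(\|z\|_0)$ in both $L_2$ and $W_2^1$. By interpolation, $\mathcal N_z$ is bounded and $I+\mathcal L^+\mathcal N_z$ is invertible in $W_2^s$, with the same inverse as in $L_2$. The assertion follows from $y=(\mathcal L+\mathcal N_z)z$ and $\mathcal L^+y=(I+\mathcal L^+\mathcal N_z)z$.

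Let $j<s\le j+1$, $j\ge1$. By induction, either of the two inclusions implies $z\in W_2^j$. Then $\mathcal N\in W_2^{j+1}$ by the last convolution estimate, and so $y\in W_2^s$ if and only if $z\in W_2^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
By \eqref{tE}, the residue of $\tilde E$ at $k+r$ is $A_r/\pi$. So $\beta_{kr}^{(0)}=A_r$ for the model data. The distinct numbers $\tilde\rho_n$ are now uniformly separated. Applying \eqref{mom} to Lagrange interpolation polynomials, we see that (ii) implies
\begin{equation}\label{old}
\{\rho_n-\tilde\rho_n\}\in l_2,\qquad\{\|\beta_{kr}^{(0)}-A_r\|\}_k\in l_2\quad\text{for all }r.
\end{equation}
The converse implication is immediate. Up to conjugation by the unitary matrix $T_1+iT_1^\perp$, relations \eqref{old} are the asymptotics of \cite{B21}. In view of Theorem~\ref{thm:main}, it suffices to prove that, under \eqref{old}, condition (v) is equivalent to the two inclusions in $\mathfrak l^s$.

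Fix $r$ and a large $|k|$, and write $A=A_r$. Let $\mathbf b$ be the matrix with the columns $\sqrt{\pi/2}\,\Theta(\rho)^{-1}v_n$, where $\rho$ runs over the cluster in \eqref{defbeta}. It has $\rank A$ columns, and $\mathbf b\mathbf b^\dagger=A+O(\eps_k)$. By Lemma~\ref{lem:LA}, there is an isometry $V$ onto $\Ran A$ such that $\mathbf bV^\dagger=A+\eta$, where $\eta=\eta A=O(\eps_k)$ and $A\eta$ is Hermitian. Put
$$
w=\eta+\eta^\dagger,\qquad G=V\diag(\rho-k-r)V^\dagger.
$$
Then $A^\perp wA^\perp=0$, $G=AGA$, and $\eta=(I-\frac12A)wA$. Hence
\begin{gather*}
\mathbf b\,\diag(e^{i(\rho-k-r)t})\,\mathbf b^\dagger-A=\Psi_r(t,w,G),\\
\Psi_r(t,w,G):=\bigl(A+(I-\tfrac12A)wA\bigr)e^{itG}\bigl(A+Aw(I-\tfrac12A)\bigr)-A.
\end{gather*}
We regard $\Psi_r$ as an entire function on the complex space of pairs $(w,G)$ with $A^\perp wA^\perp=0$ and $G=AGA$. Its linear part is $w+itG$. Let $z_k=(w_r,G_r)_r$ be the collection of these pairs for the given $k$, and put $z_k=0$ for small $|k|$. Then $\{z_k\}\in l_2$.

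We have $\beta_{kr}^{(0)}-A_r=\Psi_r|_{t=0}$ and $\beta_{kr}^{(1)}=-i\partial_t\Psi_r|_{t=0}$. The linear part of this map is the inclusion $z\mapsto(w_r,G_r)_r$. By Lemma~\ref{lem:seq}, the two inclusions in the theorem hold if and only if $\{z_k\}\in\mathfrak l^s$.

On the other hand, \eqref{omexp} shows that, up to a smooth summand,
$$
2\pi h(t)=\sum_k\Psi(t,z_k)e^{ikt},\qquad\Psi(t,z)=\sum_re^{irt}\Psi_r(t,w_r,G_r).
$$
Since $h(-t)=h(t)^\dagger$, condition (v) means that both $h(t)$ and $h(t-2\pi)$ belong to $W_2^s(0,2\pi)$. We apply Lemma~\ref{lem:seq} to the pair $(\Psi(t,z),\Psi(t-2\pi,z))$. To check injectivity, suppose that
$$
\sum_re^{iru}(w_r+iuG_r)=0\quad\text{for }u=t\text{ and }u=t-2\pi.
$$
Multiplying by $A_r$ on both sides, we get $A_rw_rA_r+iuG_r=0$ for two values of $u$, so both terms vanish. Multiplying by $A_r$ on the left and by $A_{r'}$, $r'\ne r$, on the right, we get
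$$
e^{iru}A_rw_rA_{r'}+e^{ir'u}A_rw_{r'}A_{r'}=0.
$$
Since $e^{2\pi ir}\ne e^{2\pi ir'}$, both terms vanish again. Thus $z=0$. So (v) is also equivalent to $\{z_k\}\in\mathfrak l^s$.
\end{proof}

\section{General boundary condition at the left ends}

In this section, $T_1$ and $H_1$ are arbitrary. We reduce the problem to the case $T_1=I$, $H_1=0$.

\begin{lem}\label{lem:M}
Under (i) and (ii), the function $M_\Xi$ is meromorphic, has the poles $\la_n$, and satisfies \eqref{Mdiff}. The corresponding function $E$ satisfies $E-\tilde E=O(\eps_k)$ on $\ga_k$, and $E-\tilde E\to0$ as $|\rho|\to\iy$ in $G_\de$. The Weyl matrix of any problem $L$ equals $M_\Xi$ for its own data and some $\Xi$.
\end{lem}

\begin{proof}
For $\la_n>0$, we have
$$
\rho\,\Theta(\rho)^{-1}m_n(\rho^2)\Theta(-\rho)^{-1}=\frac12\Bigl(\frac{B_n}{\rho-\rho_n}+\frac{U_1B_nU_1}{\rho+\rho_n}\Bigr).
$$
The matrix $\Xi$ and any finite number of terms of \eqref{defM} contribute $O(1/\rho)$ to $E$. Apply \eqref{mom} on $\Omega_j$ to $g(z)=(\rho\mp z)^{-1}$. For $\rho\in G_\de$, the $j$-th group contributes at most
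$$
C\eps_j\bigl((1+|\rho-j|)^{-1}+(1+|\rho+j|)^{-1}\bigr).
$$
This proves the convergence of \eqref{defM} and the decay of $E-\tilde E$ in $G_\de$. Relation \eqref{Mdiff} follows from the same relation for $\tilde M$.

For $\rho\in\ga_k$ and $z\in\Omega_j$, we have $(\rho+z)^{-1}=(k+j)^{-1}+O((k+j)^{-2})$. If $|j-k|\ge6$, then also $(\rho-z)^{-1}=(k-j)^{-1}+O((k-j)^{-2})$. Therefore
$$
E-\tilde E=\frac12\sum_{|j-k|\ge6}\frac{\mu_{j0}}{k-j}+\frac12\sum_j\frac{U_1\mu_{j0}U_1}{k+j}+O\Bigl(\frac1k+\sum_j\frac{\eps_j}{1+(k-j)^2}\Bigr),
$$
where $j$ runs over large indices. This is $O(\eps_k)$ by Hilbert's inequalities.

Finally, by \eqref{Mdiff}, the Weyl matrix of $L$ differs from $M_0$ by a constant Hermitian matrix $\Xi$. By Lemma~\ref{lem:nec}, $\rho\,\Theta(\rho)^{-1}\Xi\,\Theta(-\rho)^{-1}\to0$ on the contours $\ga_k$. This forces $\Xi=T_1^\perp\Xi T_1^\perp$.
\end{proof}

\begin{lem}\label{lem:N}
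Under (i) and (ii), the function $N=N_\Xi$ is meromorphic. Its poles are real and simple, and its residues are non-negative. Repeat each pole according to the rank of the residue, and write the residue as $\sum v_n^N(v_n^N)^\dagger$. The resulting sequence $\{\la_n^N,v_n^N\}$ satisfies (i) and (ii) with $T_1=I$, and $N$ is the function \eqref{defM} built from this sequence with $T_1=I$.
\end{lem}

\begin{proof}
Put $M=M_\Xi$ and $A=T_1+(T_1^\perp+H_1)M$. Then
$$
A=(T_1+iT_1^\perp E+\rho^{-1}H_1E)\Theta(-\rho),\qquad\rho N=(T_1E-iT_1^\perp)(T_1+iT_1^\perp E+\rho^{-1}H_1E)^{-1}.
$$
For the model problem, $\tilde N$ is the Weyl matrix of $L(0,I,T_2,0,0)$, and $(T_1+iT_1^\perp\tilde E)^{-1}=T_1+iT_1^\perp\rho\tilde N$. This matrix is bounded in $G_\de$. So Lemma~\ref{lem:M} yields
\begin{equation}\label{Nest}
A\tilde A^{-1}\to I\ \text{ and }\ \rho(N-\tilde N)\to0\ \text{ in }G_\de,\qquad\rho(N-\tilde N)=O(\eps_k)\ \text{ on }\ga_k.
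\end{equation}
In particular, $N$ is meromorphic and has no large negative poles. A direct computation gives $A^\dagger(N-N^\dagger)A=M-M^\dagger$. By \eqref{Mdiff}, it follows that $\mathrm{Im}\,N/\mathrm{Im}\,\la\le0$. This implies the assertions about the poles and the residues.

Next we count the poles. Fix $\la_0$, and let $\Pi$ be the orthogonal projection onto the range of $\Res_{\la_0}M$. Put $\Psi=(\la-\la_0)\Pi+\Pi^\perp$, and define $\Psi_N$ from $N$ in the same way. The $2m\times m$ matrices $\binom\Psi{M\Psi}$ and $\binom{\Psi_N}{N\Psi_N}$ are holomorphic and of rank $m$ at $\la_0$. The same is true of
$$
\binom{A\Psi}{NA\Psi}=\begin{pmatrix}T_1&T_1^\perp+H_1\\-T_1^\perp&T_1\end{pmatrix}\binom\Psi{M\Psi},
$$
since the constant factor is invertible. Hence $\Psi_N^{-1}A\Psi$ is holomorphic and invertible at $\la_0$. So the order of $\det A$ at $\la_0$ equals $\rank\Res_{\la_0}N-\rank\Res_{\la_0}M$.

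Apply the argument principle to $\det A/\det\tilde A$ on the image in the $\la$-plane of the square $|\mathrm{Re}\,\rho|,|\mathrm{Im}\,\rho|\le c_k$. By \eqref{Nest} and \eqref{count}, for large $k$ the functions $N$ and $\tilde N$ have equally many poles below $c_k^2$, counted with ranks. This is \eqref{count} for the Neumann data. Integrating the last estimate of \eqref{Nest} over $\ga_k$ gives \eqref{mom}. So (ii) follows from Lemma~\ref{lem:mom}.

The difference between $N$ and the function \eqref{defM} for the Neumann data is entire. By \eqref{Nest} and Lemma~\ref{lem:M}, it tends to zero on the boundaries of the same squares, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We first show that \eqref{decay} is equivalent to (iv) for the Neumann data. Let $h^N$ be the even function \eqref{defh} for these data. Suppose that $P_a(h^N(x-t)+h^N(x+t))P_b$ vanishes on $(0,l_a)\times(0,l_b)$. By evenness, it vanishes for $|x|<l_a$, $|t|<l_b$. Applying $\partial_x+\partial_t$, we see that $P_ah^NP_b$ is constant on $(-l_a-l_b,l_a+l_b)$, and the constant must be zero. Thus (iv) means that $P_ah^NP_b=0$ on $(0,l_a+l_b)$.

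By Lemmas~\ref{lem:h} and~\ref{lem:N}, for large $\tau$,
$$
N_\Xi(-\tau^2)=\tilde N(-\tau^2)-\frac2\tau\int_0^\iy e^{-\tau t}h^N(t)\,dt.
$$
Formula \eqref{tE} with $U_1=I$ shows that $\tilde N$ satisfies \eqref{decay}. Further, a function $f\in L_1(0,c)$ with $\int_0^ce^{-\tau t}f(t)\,dt=O(e^{-c\tau})$ vanishes a.e.\ \cite[Appendix~2]{Sim}. Applying this for every $c<l_a+l_b$, we find that \eqref{decay} implies (iv). The converse is obvious.

Now consider $L=L(\sigma,T_1,T_2,H_1,H_2)$ and $L^N=L(\sigma,I,T_2,0,H_2)$. We have $\Phi(0)=T_1M-T_1^\perp$ and $\Phi^{[1]}(0)=T_1+(T_1^\perp+H_1)M$. So the Weyl matrices of $L$ and $L^N$ determine each other through \eqref{defN}.

If $\{\la_n,v_n\}$ are the spectral data of $L$, then (i) and (ii) hold by Lemma~\ref{lem:nec}, and $M=M_\Xi$ for some $\Xi$ by Lemma~\ref{lem:M}. Hence the Neumann data are the spectral data of $L^N$, and Theorem~\ref{thm:main} gives the remaining conditions.

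Conversely, suppose that the conditions hold. By Lemma~\ref{lem:N} and Theorem~\ref{thm:main}, the Neumann data are the spectral data of a problem $L^N$ with $\sigma_a\in W_2^s$. By Lemmas~\ref{lem:M} and~\ref{lem:N}, its Weyl matrix is $N_\Xi$. So the Weyl matrix of the corresponding problem $L$ is $M_\Xi$. In view of (i), $L$ has the given spectral data.
\end{proof}

This proof applies Theorem~\ref{thm:main} only to the Neumann data. So it also gives the assertion of Theorem~\ref{thm:compl} concerning Theorem~\ref{thm:gen}.

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
At a vertex of degree $q\ge2$, the diagonal entries of $U_2$ equal $2/q-1\in(-1,1)$. So (iii) can be omitted. Let $\Pi_w$ be the projection onto the coordinates of the edges ending at $w$. It remains to show that $H_2$ commutes with all $\Pi_w$ if and only if the Weyl matrix $N$ of $L^N$ does.

Put $J=I-2\Pi_w$. The problem $L(\sigma,I,T_2,0,JH_2J)$ has the Weyl matrix $JNJ$. So $JH_2J=H_2$ implies $JNJ=N$. If $JNJ=N$, then the two problems have the same $\sigma$ and the same spectral data. Hence they have a common basis of eigenfunctions and define the same operator, which gives $JH_2J=H_2$.
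\end{proof}

The proofs yield the following reconstruction procedure.

\begin{alg}
Let the data satisfy the conditions of Theorem~\ref{thm:main} or Theorem~\ref{thm:gen}. We find $\sigma$ and $H_2$.
\begin{enumerate}
\item In the case of Theorem~\ref{thm:gen}, take $\Xi$ as in that theorem, construct $N_\Xi$ by \eqref{defM}--\eqref{defN}, and pass to the Neumann data with $T_1=I$.
\item Construct $h$ by \eqref{defh}.
\item For each $a$, solve the main equation \eqref{GLeq} with $P_ahP_a$ in place of $h$, and find $\sigma_a$ by \eqref{defsi}.
\item Put $Y_n=(I+\mathbf K)X_n$, and find $H_2$ from the relations $T_2Y_n^{[1]}(l)=H_2Y_n(l)$, $n\ge1$.
\end{enumerate}
\end{alg}

\end{document}
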